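# A short proof of Merhav's theorem on universal decoding for asynchronous Slepian–Wolf coding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Merhav showed that, for two randomly binned memoryless sources with unknown law and unknown relative delay, an explicit universal decoder attains the error exponent of the MAP decoder. He also expressed this exponent through Rényi entropies. We give a short, self-contained proof. The harder half, the lower bound on the MAP error, follows from a pigeonhole argument and one observation: an extra bit of the bin label can at most halve the average error probability. The proof needs no de Caen inequality, no estimates of type-class sizes and no minimax theorem. The theorem as printed fails for certain degenerate sources. We identify the exceptions exactly and prove the theorem in every other case.

## 1. The theorem

Logarithms are to base 2, and $[a]_+=\max\{a,0\}$.

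**Source.** Let $(X,Y)\sim P_{XY}$ on finite alphabets $\mathcal X,\mathcal Y$. For $0\le k\le n$, let $\mathcal P_k$ be the set of laws on $\mathcal X^n\times\mathcal Y^n$ of the form

$$
Q(\mathbf x,\mathbf y)=\prod_{i=1}^{k}\alpha(y_i)\;\prod_{i=1}^{n-k}\beta(x_i,y_{i+k})\prod_{i=n-k+1}^{n}\gamma(x_i),
\tag{1}
$$

where $\alpha,\beta,\gamma$ are arbitrary, unrelated distributions. The source block $Z=(\mathbf X,\mathbf Y)$ with delay $d\in\{0,\dots,n\}$ has the law $P\in\mathcal P_d$ given by $(\alpha,\beta,\gamma)=(P_Y,P_{XY},P_X)$.

**Code.** Fix rates $R_x,R_y\ge0$. The bin indices $f(\mathbf x)\in\{0,\dots,M_x-1\}$ and $g(\mathbf y)\in\{0,\dots,M_y-1\}$ are uniform, mutually independent, and independent of the source. We allow any rounding with $|\log M_x-nR_x|\le1$ and $|\log M_y-nR_y|\le1$. The decoder knows $f,g$ and sees $f(\mathbf X),g(\mathbf Y)$.

**Error modes.** An error has mode $s=1$ if only $\mathbf x$ is wrong, mode $s=2$ if only $\mathbf y$ is wrong, and mode $s=3$ if both are wrong. To treat the modes together, we write $Z=(U,V)$, and likewise $z=(u,v)$, as follows.

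| $s$ | $U$ | $V$ | $R_s$ |
|---|---|---|---|
| 1 | $\mathbf X$ | $\mathbf Y$ | $R_x$ |
| 2 | $\mathbf Y$ | $\mathbf X$ | $R_y$ |
| 3 | $(\mathbf X,\mathbf Y)$ | empty | $R_x+R_y$ |

**Decoders.** With $\hat H$ denoting empirical entropy, put

$$
\begin{aligned}
h_{1,k}(z)&=(n-k)\hat H(x_1^{n-k}\mid y_{k+1}^n)+k\hat H(x_{n-k+1}^n),\\
h_{2,k}(z)&=k\hat H(y_1^k)+(n-k)\hat H(y_{k+1}^n\mid x_1^{n-k}),\\
h_{3,k}(z)&=k\hat H(y_1^k)+(n-k)\hat H(x_1^{n-k},y_{k+1}^n)+k\hat H(x_{n-k+1}^n).
\end{aligned}
$$

Among the pairs in the received bins, Merhav's universal decoder minimizes

$$
q(z)=\min_{0\le k\le n}\ \max_{s}\ \{h_{s,k}(z)-nR_s\},
$$

and the MAP decoder maximizes $P(z)$. Let $e_q$ and $e_*$ be their error probabilities, averaged over source and code. Since MAP is optimal, $e_*\le e_q$.

Ties may be broken arbitrarily. Our upper bound on $e_q$ counts them as errors. Counting MAP ties as errors would at most double $e_*$, because a bin with a tie already loses one of its most probable points.

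**Exponents.** The conditional Rényi entropy is

$$
H_\theta(A|B)=\frac{\theta}{1-\theta}\log\sum_b\Big(\sum_aP_{AB}(a,b)^\theta\Big)^{1/\theta}.
$$

Constant $B$ gives $H_\theta(A)$, and $H_1$ is Shannon entropy. For $\delta\in[0,1]$, define

$$
\begin{aligned}
G_1(\theta,\delta)&=\delta H_\theta(X)+(1-\delta)H_\theta(X|Y),\\
G_2(\theta,\delta)&=\delta H_\theta(Y)+(1-\delta)H_\theta(Y|X),\\
G_3(\theta,\delta)&=\delta H_\theta(X)+\delta H_\theta(Y)+(1-\delta)H_\theta(X,Y),\\
E_s(\delta)&=\max_{0\le\rho\le1}\rho\big[R_s-G_s\big(\tfrac1{1+\rho},\delta\big)\big].
\end{aligned}
$$

The exponents $E_1,E_2,E_3$ are called $E_{x|y},E_{y|x},E_{xy}$ in [1].

Call a mode **active** if $U$ is not a function of $V$ on the support of $P$. We have $H(\mathbf X|\mathbf Y)=dH(X)+(n-d)H(X|Y)$, and symmetrically for $H(\mathbf Y|\mathbf X)$. So all three modes are active unless one source is constant, or $d=0$ and one source is a function of the other.

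**Theorem 1 (Merhav [1, Theorem 1]).** *Let $d=d_n$ with $d_n/n\to\delta$, and let $E=\min_sE_s(\delta)$. Assume:*

> **(A)** *For all large $n$, some active mode attains this minimum.*

*Then both error exponents exist, and*

$$
\lim_{n\to\infty}-\frac1n\log e_q=\lim_{n\to\infty}-\frac1n\log e_*=E .
$$

Condition (A) holds automatically outside the degenerate cases just listed. It is not stated in [1], but Section 6 shows that the conclusion is false whenever (A) fails.

We prove the following finite-length bounds. Let $p$ be the smallest positive value of $P_{XY}$, and put

$$
K=(n+1)^{(|\mathcal X|+1)(|\mathcal Y|+1)},\qquad L=\log\frac{|\mathcal X||\mathcal Y|}{p}.
$$

**Theorem 2.** *For all $n\ge1$, $0\le d\le n$ and $R_x,R_y\ge0$:*

*(i)* $\ e_q\le 12K\sum_{s}2^{-nE_s(d/n)}$.

*(ii)* $\ e_*\ge 2^{-nE_s(d/n)-9L\sqrt n}$ *for every active mode $s$.*

Theorem 1 follows at once, because $e_*\le e_q$ and each $E_s$ is continuous in $\delta$.

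## 2. Previous work and what is new

Rényi-type exponents for random binning go back to Gallager [2], and minimum-entropy decoding is treated by Csiszár and Körner [3]. Matsuta and Uyematsu [4] found the worst-case rate region under unknown delay. The metric $q$ and Theorem 1 are due to Merhav [1], and I know of no proof other than his.

That proof has three parts.

1. It bounds $e_q$ by enumerating type classes for each error mode.
2. It bounds $e_*$ from below by a lemma on doubly indexed unions. With one encoder, pairwise independence of the collision events suffices [5]. With two encoders, competitors sharing an $\mathbf x$ or a $\mathbf y$ are dependent. The lemma handles this with de Caen's inequality [6], the regularity of type classes, and a case analysis. Scarlett, Martinez and Guillén i Fàbregas [7] use de Caen's inequality in a similar way for multiple-access channels.
3. It evaluates the resulting exponent by the method of types, and passes to the Rényi form by the minimax theorem and explicit minimizations.

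The new ingredient here is Lemma 3, which says that one more label bit can at most halve the error. Its proof follows a single competitor, so dependence between competitors never arises. It reduces the lower bound to the ordinary pigeonhole converse for fixed codes and replaces part 2. Part 3 disappears, because both bounds come out in Rényi form from the single identity (2). Part 1 becomes one count that serves all three modes.

The only outside facts used are the union bound, nonnegativity of relative entropy, Chebyshev's inequality and the intermediate value theorem. The explicit bounds of Theorem 2, the exact condition (A), and the remark ending Section 4 are by-products.

Several of the ingredients are classical. Tilting and change of measure are the usual tools for sphere-packing bounds [2, 3]. Counting competitors through a small family of probability laws is in the spirit of Shtarkov [8] and Feder and Lapidoth [9]; Elkayam and Feder [10] give a recent general treatment for channels. It is also classical that a random-coding exponent is a sphere-packing curve continued by a line of unit slope. Lemma 3 establishes that slope directly for the exact error probability.

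## 3. One identity

Fix a mode $s$ and $\rho\in[0,1]$. Write $r=nR_s$ and $\theta=1/(1+\rho)$. Define

$$
W(v)=\sum_uP(u,v)^\theta,\qquad 2^{\Lambda}=\sum_vW(v)^{1+\rho},\qquad Q(u,v)=2^{-\Lambda}P(u,v)^\theta\,W(v)^\rho .
$$

The *tilted law* $Q$ is a probability law with the same support as $P$. On that support $Q(u|v)=P(u,v)^\theta/W(v)$, and hence

$$
P(u,v)=2^{\Lambda}\,Q(u,v)\,Q(u|v)^\rho .
\tag{2}
$$

The block $Z$ consists of $n+d$ independent *cells*: $d$ lone $Y$-letters, $n-d$ pairs, and $d$ lone $X$-letters. Each cell has a $U$-part and a $V$-part, either of which may be empty. The quantities $W$, $2^\Lambda$ and $Q$ factor over the cells. In particular, $Q\in\mathcal P_d$.

By the definition of $H_\theta$, each cell contributes $\rho H_\theta(U\text{-part}\mid V\text{-part})$ to $\Lambda$. This is zero when the $U$-part is empty. Summing gives $\Lambda=n\rho\,G_s(\theta,d/n)$, so

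$$
nE_s(d/n)=\max_{0\le\rho\le1}\{\rho r-\Lambda(\rho)\}.
\tag{3}
$$

## 4. The upper bound

*Proof of Theorem 2(i).* Let $\hat Q_{k,z}$ be the law (1) in which $\alpha,\beta,\gamma$ are the empirical distributions of the three corresponding segments of $z$. There are $n+1$ choices for $k$, and at most $n+1$ for each of the $|\mathcal Y|+|\mathcal X||\mathcal Y|+|\mathcal X|$ letter counts. So there are at most $K$ such laws in total.

In every mode,

$$
h_{s,k}(z)=-\log\hat Q_{k,z}(u|v)\le-\log Q(u|v)
\quad\text{for all }Q\in\mathcal P_k\text{ with }Q(z)>0 .
\tag{4}
$$

The equality is the definition of empirical entropy. The inequality is nonnegativity of relative entropy, applied to each segment.

Fix a source output $z$ with $P(z)>0$. An error requires some $z'\ne z$ in the same bins with $q(z')\le q(z)$. Suppose $q(z')\le q(z)$ and $z'$ differs from $z=(u,v)$ in mode $s$, so that $z'=(u',v)$. Then $h_{s,k}(z')\le q(z)+nR_s$ for some $k$. By (4),

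$$
\hat Q_{k,z'}(u'|v)\ge2^{-q(z)-nR_s}.
$$

A probability law gives this much mass to at most $2^{q(z)+nR_s}$ points. Hence there are at most $K2^{q(z)+nR_s}$ such $z'$. Each falls in the bins of $z$ with probability at most $4\cdot2^{-nR_s}$. The union bound over the three modes gives

$$
\Pr\{\text{error}\mid Z=z\}\le12K\min\{1,2^{q(z)}\}.
\tag{5}
$$

For each mode, let $\rho_s$ attain the maximum in (3), and let $Q_s\in\mathcal P_d$ be the corresponding tilted law. Take $k=d$ in the definition of $q$, then use (4) and $\min\{1,a\}\le a^{\rho_s}$, and finally use (2) and (3):

$$
\begin{aligned}
P(z)\min\{1,2^{q(z)}\}
&\le\sum_sP(z)\min\{1,2^{h_{s,d}(z)-nR_s}\}\\
&\le\sum_sP(z)\big(2^{nR_s}Q_s(u|v)\big)^{-\rho_s}
=\sum_s2^{-nE_s(d/n)}\,Q_s(z).
\end{aligned}
$$

Summing over $z$ and applying (5) proves the bound. ∎

**Remark.** Merhav [1, Section 4] raises the question of whether the minimum over $k$ and the maximum over $s$ can be exchanged. The proof above uses only

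$$
\max_s\min_k\{h_{s,k}-nR_s\}\ \le\ q\ \le\ \max_s\{h_{s,d}-nR_s\}.
$$

The exchanged metric also satisfies these inequalities, so Theorems 1 and 2 hold for it too. We do not claim that the two metrics are equal.

## 5. The lower bound

Fix an active mode $s$, and again write $r=nR_s$. Since $P_{XY}$ then has at least two support points, $L\ge2$.

Write $f(\mathbf x)$ and $g(\mathbf y)$ in binary, with $\lceil\log M_x\rceil$ and $\lceil\log M_y\rceil$ bits. The *label* of $u$ is $f(\mathbf x)$ in mode 1, $g(\mathbf y)$ in mode 2, and their concatenation in mode 3. It has $m\le r+4$ bits.

For $0\le j\le m$, let $\varepsilon_j$ be the least average error probability in guessing $U$ from $V$, the code, and the first $j$ bits of the label of $U$. A guesser with all $m$ bits knows both bin indices and can run the MAP decoder. Hence $e_*\ge\varepsilon_m$.

**Lemma 3 (one bit at most halves the error).** *For $0\le j<m$, we have $\varepsilon_{j+1}\ge\varepsilon_j/2$.*

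*Proof.* For each $v$, list the $u$'s in decreasing order of $P(u,v)$, breaking ties independently of the code. An optimal guess is the first entry consistent with the observed bits. With $j$ bits, this guess fails at $(u,v)$ exactly when some earlier $u'$ shares the first $j$ label bits of $u$.

Fix $(u,v)$ and condition on the first $j$ bits of all labels. This fixes a prefix of each bin index, so the bin indices remain independent. Suppose the $j$-bit guess fails at $(u,v)$, and let $u'$ be the first entry responsible.

Bit $j+1$ comes from one of the two encoders. If $u$ and $u'$ give that encoder the same input, their next bits are equal. Otherwise, these are the next bits of two i.i.d. bin indices conditioned on the same prefix. They are then i.i.d. Bernoulli$(a)$ for some $a$, and they agree with probability $a^2+(1-a)^2\ge\frac12$.

Whenever the bits agree, the $(j+1)$-bit guess also fails at $(u,v)$. Averaging over the conditioning and over $(u,v)$ proves the lemma. ∎

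*Proof of Theorem 2(ii).* We shorten the label until the pigeonhole principle forces errors, and then restore the missing bits with Lemma 3.

**Step 1: choose the tilt.** For the tilted law $Q$ of Section 3, put $\ell(u,v)=-\log Q(u|v)$ and $\mu=\mathbb E_Q\,\ell$. By (2), $\log(Q/P)=\rho\ell-\Lambda$ on the support. Therefore

$$
D:=D(Q\|P)=\rho\mu-\Lambda\ge0,\qquad \log\frac QP=D+\rho(\ell-\mu).
\tag{6}
$$

The mean $\mu=\mu(\rho)$ is continuous in $\rho$. If $\mu(0)\ge r$, take $\rho=0$. Otherwise, if $\mu(1)\le r$, take $\rho=1$. In the remaining case, take $\rho\in(0,1)$ with $\mu(\rho)=r$. In all three cases $[r-\mu]_+=\rho(r-\mu)$, so by (3),

$$
D+[r-\mu]_+=\rho r-\Lambda\le nE_s(d/n).
\tag{7}
$$

**Step 2: short labels force errors.** Put $\tau=2L\sqrt n$. We claim that

$$
\varepsilon_j\ge2^{-D-\tau-L}\qquad\text{for every integer }\ 0\le j\le\min\{m,\,[\mu-\tau-2]_+\}.
\tag{8}
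$$

First let $j=0$. Since the mode is active, some cell has two possible values with the same $V$-part and different $U$-parts. Each value has probability at least $p$. Whatever the other cells are, a guess from $V$ is wrong for one of the two values. Thus $\varepsilon_0\ge p\ge2^{-L}$, which implies (8) because $D\ge0$.

Now let $j\ge1$, so that $j\le\mu-\tau-2$. In a cell with law $\pi$, each nonzero tilted conditional probability satisfies

$$
\frac{\pi(a,b)^\theta}{\sum_{a'}\pi(a',b)^\theta}\ge\frac{p}{|\mathcal X||\mathcal Y|}=2^{-L}.
$$

So under $Q$, the variable $\ell$ is a sum of at most $2n$ independent terms in $[0,L]$. Its variance is at most $2nL^2=\tau^2/2$. By Chebyshev's inequality, the set $T$ of support points with $|\ell-\mu|\le\tau$ has $Q(T)\ge\frac12$.

Fix any code and any guessing rule. For each $v$, at most $2^j$ values of $u$ are guessed correctly. On $T$ we have $Q(u|v)\le2^{\tau-\mu}$. Hence the correctly guessed points of $T$ have $Q$-mass at most $2^{j+\tau-\mu}\le\frac14$, and the wrongly guessed points of $T$ have $Q$-mass at least $\frac14$.

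By (6), $P\ge2^{-D-\tau}Q$ on $T$. Thus $\varepsilon_j\ge2^{-D-\tau-2}$, which implies (8) because $L\ge2$.

**Step 3: restore the missing bits.** Take the largest $j$ allowed in (8). Either $j=m$ or $j>\mu-\tau-3$. Since $m\le r+4$, in both cases

$$
m-j\le[r-\mu]_++\tau+7 .
$$

Lemma 3, (8) and (7) now give

$$
e_*\ \ge\ \varepsilon_m\ \ge\ 2^{-(m-j)}\varepsilon_j\ \ge\ 2^{-D-[r-\mu]_+-2\tau-L-7}\ \ge\ 2^{-nE_s(d/n)-9L\sqrt n}.
$$

The last step also uses $2\tau+L+7\le9L\sqrt n$, which holds because $L\ge2$. ∎

This completes the proof of Theorems 1 and 2.

## 6. Condition (A) is necessary

This section is not needed for the proof above. It shows that Theorem 1 covers every case in which the statement in [1] is true.

**A counterexample without (A).** Let $X=Y$ be a fair bit, with $d=0$ and $R_x=R_y=2$. The formula gives $E=\min\{2,2,3\}=2$. However, the true pair has only $2^n-1$ competitors of positive probability, and each differs from it in both blocks. Hence $e_*\le2^n\,2^{-4n}=2^{-3n}$.

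The gap in [1, Section 5.2] is that the number of competitors in a conditional type class is treated as the size of that class. The true sequence must be removed first, and it may be the only member.

**Proposition 4.** *Let $d_n/n\to\delta$ and $E=\min_sE_s(\delta)$.*

*(a) If (A) fails, then $\limsup_{n}-\frac1n\log e_*>E$.*

*(b) Suppose $|\mathcal X|,|\mathcal Y|\ge2$ and ties count as errors, as in the analysis in [1]. Then $-\frac1n\log e_q\to E$, whether or not (A) holds.*

*Proof.* (a) If no mode is active, then $P$ is a point mass and $e_*=0$. Otherwise, consider the decoder that searches only the support of $P$ and minimizes $\max_{s\text{ active}}\{h_{s,d}(z)-nR_s\}$. Two support points can differ only in an active mode. The proof in Section 4 therefore applies with $s$ restricted to active modes. Since MAP is optimal,

$$
e_*\le12K\sum_{s\text{ active}}2^{-nE_s(d/n)} .
$$

If (A) fails, then for infinitely many $n$ every active mode has $E_s(\delta)>E$. There are only three modes and each $E_s$ is continuous, so (a) follows.

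(b) If mode $s$ is inactive, then $\Lambda(\rho)=0$ for all $\rho$, so $E_s(d/n)=R_s$. Apply a cyclic shift of the relevant alphabet to every letter of $u$. This preserves all empirical entropies, so it produces a mode-$s$ competitor with the same value of $q$. That competitor falls in the true bins with probability at least $\frac14 2^{-nR_s}$. Hence $e_q\ge\frac14 2^{-nE_s(d/n)}$.

For active modes, use Theorem 2(ii) and $e_q\ge e_*$. Together with Theorem 2(i), these lower bounds prove (b). ∎
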